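# Two-Parameter Schur–Weyl Duality by Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Schur–Weyl duality theorem of Benkart and Witherspoon for $U_{r,s}(\mathfrak{gl}_n)$. Leading terms bound the dimension of the centralizer algebra of $V^{\otimes k}$ from above and the dimension of the image of the Hecke algebra from below. The Robinson–Schensted correspondence shows that the two bounds meet. The proof uses no semisimplicity theorem, treats all $n$ and $k$ together over any field, and produces a basis of the centralizer algebra.

## Introduction

This note concerns the two-parameter quantum group $\widetilde U=U_{r,s}(\mathfrak{gl}_n)$ (see [T], [BW1]) and the tensor powers of its natural module $V$. For $rs^{-1}$ not a root of unity, Benkart and Witherspoon [BW2, Thm. 6.6] proved that the Hecke algebra $H_k(r,s)$ maps onto $\operatorname{End}_{\widetilde U}(V^{\otimes k})$, and that the map is bijective when $n\ge k$. Their proof first constructs a cyclic vector for $n\geq k$. It reaches the case $n<k$ through highest weight theory and complete reducibility, which rests on a quantum Casimir operator.

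The one-parameter theorem is due to Jimbo [J] and has several proofs. Itoh [I] develops a calculus of $q$-derivations to find the commutant of the Hecke algebra, and then applies the semisimplicity of that algebra and the double commutant theorem. Doty, Giaquinto, and Martin [DGM, §3] compare two dimensions, as we do. They compute these from semisimplicity on both sides, the theory of Weyl and Specht modules, and classical Schur–Weyl duality. A version at roots of unity is proved with tilting modules in [DPS]. These papers also identify the commutant of the Hecke algebra, which is not part of the theorem considered here.

Our observation is that neither dimension has to be computed exactly. One easy inequality for each suffices, and none of the structure theory above is needed. After checking the Hecke algebra action by hand in Section 2, we show in Section 3 that the dimension of the centralizer algebra is at most the number of pairs of standard tableaux of equal shape with $k$ boxes and at most $n$ rows. In Section 4 we exhibit that many linearly independent Hecke operators. The theorem follows in Section 5. Beyond the definitions and generalities on Hopf algebras, we quote only two facts: the standard elements $T_\sigma$ span the Hecke algebra, and the Robinson–Schensted correspondence is a bijection.

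The separate ingredients have precedents. Section 3 uses the usual $\mathfrak{sl}_2$ calculation (compare [BW2, Lemma 2.4]) and the familiar leading-term bound for maximal vectors in a tensor product. The paths counted there go back to Stembridge [St]. Section 4 adapts to the Hecke algebra a triangularity argument of Baik and Rains [BR, §8] for the symmetric group, ordering permutations by length as Bowman, Doty, and Martin do [BDM, §3]. The resulting permutation basis also appears in [RSS]. Those three papers take Schur–Weyl duality as known, whereas here the triangularity serves to prove it.

In what follows, $\mathbb K$ is an arbitrary field, and $r,s\in\mathbb K$ are nonzero elements such that $q=r^{-1}s$ is not a root of unity.

## §1. Preliminaries

Let $\Lambda=\mathbb Z\epsilon_1\oplus\cdots\oplus\mathbb Z\epsilon_n$, with the $\epsilon_i$ orthonormal, and put $\alpha_i=\epsilon_i-\epsilon_{i+1}$. An element $\lambda=\sum\lambda_i\epsilon_i$ is *dominant* if $\lambda_1\ge\cdots\ge\lambda_n$.

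The algebra $\widetilde U$ is generated by commuting invertible elements $a_i,b_i$ $(1\le i\le n)$, their inverses, and elements $e_j,f_j$ $(1\le j<n)$. With $\omega_j=a_jb_{j+1}$ and $\omega_j'=a_{j+1}b_j$, the relations are

$$
\begin{gathered}
a_ie_ja_i^{-1}=r^{\langle\epsilon_i,\alpha_j\rangle}e_j,\qquad a_if_ja_i^{-1}=r^{-\langle\epsilon_i,\alpha_j\rangle}f_j,\\
b_ie_jb_i^{-1}=s^{\langle\epsilon_i,\alpha_j\rangle}e_j,\qquad b_if_jb_i^{-1}=s^{-\langle\epsilon_i,\alpha_j\rangle}f_j,\\
(r-s)[e_i,f_j]=\delta_{i,j}(\omega_i-\omega_i'),
\end{gathered}\tag{1.1}
$$

together with Serre relations [BW2, (R5)–(R7)], which we never use. It is a Hopf algebra with $a_i,b_i$ group-like, $\varepsilon(e_i)=\varepsilon(f_i)=0$, and

$$
\Delta(e_i)=e_i\otimes1+\omega_i\otimes e_i,\qquad \Delta(f_i)=1\otimes f_i+f_i\otimes\omega_i'.\tag{1.2}
$$

By a *weight module* we mean a finite-dimensional module $M=\bigoplus_{\lambda\in\Lambda}M_\lambda$ such that $a_i$ and $b_i$ act on $M_\lambda$ by $r^{\lambda_i}$ and $s^{\lambda_i}$. These scalars determine $\lambda$, because $q$ is not a root of unity. By (1.1), $e_i$ raises weights by $\alpha_i$ and $f_i$ lowers them by $\alpha_i$. The space of *maximal vectors* of weight $\lambda$ is

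$$
P_\lambda(M)=\{m\in M_\lambda\mid e_im=0\text{ for all }i\}.
$$

### The natural module and its dual

The module $V$ has a basis $v_1,\dots,v_n$, where $v_j$ has weight $\epsilon_j$ and

$$
e_iv_j=\delta_{j,i+1}v_i,\qquad f_iv_j=\delta_{j,i}v_{i+1}.
$$

Duals are formed using the antipode $S$, by the rule $(u\xi)(m)=\xi(S(u)m)$. The dual basis vector $v_j^*\in V^*$ has weight $-\epsilon_j$. Comparing weights gives $e_iv_j^*\in\mathbb Kv_{j+1}^*$, where $v_{n+1}^*=0$.

For finite-dimensional modules over any Hopf algebra, $(M\otimes M')^*\cong M'^*\otimes M^*$. Also $M\otimes M^*\cong\operatorname{End}_{\mathbb K}(M)$, with action $u.F=\sum u_{(1)}FS(u_{(2)})$. If $F$ is a module endomorphism, then $u.F=\varepsilon(u)F$. In our setting such an $F$ therefore has weight $0$ and is killed by every $e_i$, so

$$
\operatorname{End}_{\widetilde U}(V^{\otimes k})\hookrightarrow P_0\big(V^{\otimes k}\otimes(V^*)^{\otimes k}\big).\tag{1.3}
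$$

## §2. The Hecke algebra action

The algebra $H_k(r,s)$ has generators $T_1,\dots,T_{k-1}$ and relations

- (H1) $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$,
- (H2) $T_iT_j=T_jT_i$ for $|i-j|\ge2$,
- (H3) $T_i^2=(s-r)T_i+rs$.

Let $t_i=(i\ \ i+1)\in S_k$. The length $\ell(\sigma)$ of $\sigma\in S_k$ is its number of *inversions*, that is, of pairs $p<p'$ with $\sigma(p)>\sigma(p')$. Given a reduced expression $\sigma=t_{i_1}\cdots t_{i_{\ell(\sigma)}}$, set $T_\sigma=T_{i_1}\cdots T_{i_{\ell(\sigma)}}$. The elements $r^{-1}T_i$ are the usual generators of the Hecke algebra with parameter $q$, so the $k!$ elements $T_\sigma$ span $H_k(r,s)$ [M, Chap. 1].

For a word $c=c_1\cdots c_k$ in the letters $1,\dots,n$, write $v_c=v_{c_1}\otimes\cdots\otimes v_{c_k}$. Define an operator $A$ on $V\otimes V$ by

$$
Av_{ii}=s\,v_{ii},\qquad Av_{ij}=rs\,v_{ji},\qquad Av_{ji}=v_{ij}+(s-r)v_{ji}\qquad(i<j).\tag{2.1}
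$$

This is $s$ times the $R$-matrix displayed in [BW2, (5.6)]. Let $A_i$ denote $A$ acting on factors $i$ and $i+1$ of $V^{\otimes k}$.

**Lemma 2.2.** *The assignment $T_i\mapsto A_i$ defines an algebra homomorphism $\rho:H_k(r,s)\to\operatorname{End}_{\widetilde U}(V^{\otimes k})$.*

*Proof.* For $i<j$, put $x=v_{ij}+sv_{ji}$ and $y=v_{ij}-rv_{ji}$. These are independent because $q\neq-1$. The operator $A$ acts by $s$ on $v_{ii},x,v_{jj}$ and by $-r$ on $y$, which gives (H3). Relation (H2) is clear.

For (H1), consider $D=A_1A_2A_1-A_2A_1A_2$ on $V^{\otimes3}$. By (H3),

$$
DA_1+A_2D=(s-r)D=DA_2+A_1D,
$$

so $\ker D$ is stable under $A_1$ and $A_2$. If $c_1\le c_2\le c_3$, both triple products reverse $v_c$, with a factor $s$ for each pair of equal letters and $rs$ for each pair of unequal letters. Hence $Dv_c=0$. These vectors generate $V^{\otimes 3}$ under $A_1$ and $A_2$ by (2.1), so $D=0$.

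Since $A$ preserves weights, it remains to check that it commutes with $e_i$ and $f_i$. Take $j=i+1$ above. By (1.2), both generators kill $y$, and

$$
e_i:\ v_{jj}\mapsto x\mapsto(r+s)v_{ii}\mapsto0,\qquad f_i:\ v_{ii}\mapsto x\mapsto(r+s)v_{jj}\mapsto0.
$$

So they preserve the eigenspaces of $A$ on the span of these four vectors. On a basis tensor with exactly one letter $h\notin\{i,j\}$, they act only on the other factor. This commutes with (2.1), because $h$ lies on the same side of $i$ as of $j$. They kill the remaining basis tensors, whose span is $A$-stable. ∎

## §3. Maximal vectors and dominant paths

Let $N_{n,k}$ be the number of ordered pairs of standard Young tableaux of the same shape, with $k$ boxes and at most $n$ rows. We bound the right side of (1.3) by $N_{n,k}$, removing one tensor factor at a time.

**Lemma 3.1.** *If $M$ is a weight module and $P_\lambda(M)\ne0$, then $\lambda$ is dominant.*

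*Proof.* Take $0\ne m\in P_\lambda(M)$, fix $i$, and put $d=\lambda_i-\lambda_{i+1}$. Since $M$ has finitely many weights, there is $l\ge0$ with $f_i^lm\ne0=f_i^{l+1}m$. The element $\omega_i-\omega_i'$ acts on $f_i^tm$ by $r^{\lambda_i}s^{\lambda_{i+1}}(q^t-q^{d-t})$. Therefore (1.1) gives

$$
\begin{aligned}
0=(r-s)e_if_i^{l+1}m&=\sum_{t=0}^{l}f_i^{l-t}(\omega_i-\omega_i')f_i^tm\\
&=r^{\lambda_i}s^{\lambda_{i+1}}(1+q+\cdots+q^l)(1-q^{d-l})\,f_i^lm.
\end{aligned}
$$

As $q$ is not a root of unity, $d=l\ge0$. ∎

**Lemma 3.2.** *Let $M$ be a weight module, and let $X$ be $V$ or $V^*$. Then*

$$
\dim P_\lambda(M\otimes X)\le\sum_{\nu}\dim P_{\lambda-\nu}(M),
$$

*where $\nu$ runs over the $n$ weights of $X$.*

*Proof.* Let $x_1,\dots,x_n$ be the basis $v_1,\dots,v_n$ of $V$ or the basis $v_n^*,\dots,v_1^*$ of $V^*$. Then $e_ix_j\in\mathbb Kx_{j-1}$, where $x_0=0$. Write $\nu_j$ for the weight of $x_j$.

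Let $Q_j$ be the space of elements of $P_\lambda(M\otimes X)$ of the form $z=\sum_{t\le j}m_t\otimes x_t$. By (1.2), the coefficient of $x_j$ in $e_iz$ is $e_im_j$, which must therefore vanish. Thus $z\mapsto m_j$ is a linear map $Q_j\to P_{\lambda-\nu_j}(M)$ with kernel $Q_{j-1}$. Since $Q_0=0$ and $Q_n=P_\lambda(M\otimes X)$, summing over $j$ gives the result. ∎

**Proposition 3.3.** $\dim\operatorname{End}_{\widetilde U}(V^{\otimes k})\le N_{n,k}$.

*Proof.* For $0\le t\le2k$, let $W^t$ be the product of the first $t$ factors of $V^{\otimes k}\otimes(V^*)^{\otimes k}$. A *dominant path* of length $t$ is a sequence of dominant weights $0=\lambda^0,\lambda^1,\dots,\lambda^t$ whose $p$th step adds some $\epsilon_j$ if $p\le k$ and subtracts some $\epsilon_j$ if $p>k$.

We claim that $\dim P_\lambda(W^t)$ is at most the number of dominant paths of length $t$ ending at $\lambda$. This is clear for the trivial module $W^0$. For $t>0$ it follows from Lemma 3.1 if $\lambda$ is not dominant, and from Lemma 3.2 and induction if $\lambda$ is dominant.

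Now consider a dominant path of length $2k$ ending at $0$. Its first half, and its second half read backwards, each build the Young diagram of $\lambda^k$ one box at a time. Such paths are thus the same as the pairs of tableaux counted by $N_{n,k}$. The proposition follows from (1.3). ∎

## §4. Decreasing subsequences

Let $B_{n,k}$ be the set of $\sigma\in S_k$ for which the sequence $\sigma(1),\dots,\sigma(k)$ has no decreasing subsequence of length $n+1$.

**Proposition 4.1.** *The operators $\rho(T_\sigma)$, $\sigma\in B_{n,k}$, are linearly independent.*

*Proof.* Let $S_k$ act on words by place permutation, so that $(\tau c)_{\tau(p)}=c_p$. By (2.1), $A_iv_c\in\mathbb K^\times v_{t_ic}+\mathbb Kv_c$. Expanding along a reduced expression gives

$$
\rho(T_\tau)v_c\in\mathbb K^\times v_{\tau c}+\sum_{\ell(\pi)<\ell(\tau)}\mathbb K\,v_{\pi c}.\tag{4.2}
$$

Suppose that $\sum_{\tau\in B_{n,k}}\gamma_\tau\rho(T_\tau)=0$ is a nontrivial relation, and choose $\sigma$ of greatest length with $\gamma_\sigma\ne0$. Let $c_p$ be the length of a longest decreasing subsequence of $\sigma$ ending in position $p$. Then $c=c_1\cdots c_k$ is a word in $1,\dots,n$, and $c_p<c_{p'}$ for every inversion $p<p'$ of $\sigma$.

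We claim that $\sigma$ is the unique shortest permutation taking $c$ to $\sigma c$. Write $\operatorname{inv}(c)$ for the number of pairs $p<p'$ with $c_p>c_{p'}$. A permutation $\tau$ reverses the order of two letters exactly when their positions form an inversion of $\tau$. Hence

$$
\operatorname{inv}(\tau c)-\operatorname{inv}(c)=\sum_{p<p',\ \tau(p)>\tau(p')}\operatorname{sign}(c_{p'}-c_p)\le\ell(\tau),
$$

with equality for $\tau=\sigma$. So $\tau c=\sigma c$ implies $\ell(\tau)\ge\ell(\sigma)$. If the lengths are equal, every summand is $1$, so $\tau$, like $\sigma$, keeps equal letters in their original order. Only one permutation taking $c$ to $\sigma c$ does that, and the claim follows.

Apply the relation to $v_c$. By (4.2) and the claim, only the term $\tau=\sigma$ contributes to the coefficient of $v_{\sigma c}$, and its contribution is nonzero. This is a contradiction. ∎

Schensted [Sc] proved that $|B_{n,k}|=N_{n,k}$. We need only one inequality, and we recall why it holds.

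**Lemma 4.3** (Schensted). $N_{n,k}\le|B_{n,k}|$.

*Proof.* In row insertion, $\sigma(1),\dots,\sigma(k)$ enter the first row of an initially empty tableau in turn. A number entering a row displaces the smallest larger entry, which then enters the next row. If there is no larger entry, the number is appended. A second tableau records the order in which the boxes appear. This is the Robinson–Schensted bijection from $S_k$ to the pairs of standard tableaux of equal shape with $k$ boxes [Sc].

Suppose that $x$ enters a row and a smaller number $y$ enters it later. Then some $z$ with $x\ge z>y$ is displaced after $x$ enters and no later than when $y$ enters. Indeed, either $x$ has already left, or $y$ displaces an entry that is at most $x$. So a decreasing subsequence of length $m$ entering one row yields one of length $m-1$ entering the next. A permutation whose tableaux have at most $n$ rows therefore lies in $B_{n,k}$. ∎

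## §5. Quantum Schur–Weyl duality

The two bounds now give the theorem of Benkart and Witherspoon, together with a basis.

**Theorem 5.1.** *Let $\mathbb K$ be a field, let $r,s\in\mathbb K^\times$ with $rs^{-1}$ not a root of unity, and let $n,k\ge1$.*

(i) *The homomorphism $\rho:H_k(r,s)\to\operatorname{End}_{\widetilde U}(V^{\otimes k})$ is surjective, and $\{\rho(T_\sigma)\mid\sigma\in B_{n,k}\}$ is a basis of $\operatorname{End}_{\widetilde U}(V^{\otimes k})$.*

(ii) *For $n\ge k$, the map $\rho$ is an isomorphism.*

*Proof.* Proposition 4.1, Lemma 2.2, Proposition 3.3, and Lemma 4.3 give, in that order,

$$
|B_{n,k}|\ \le\ \dim\rho\big(H_k(r,s)\big)\ \le\ \dim\operatorname{End}_{\widetilde U}(V^{\otimes k})\ \le\ N_{n,k}\ \le\ |B_{n,k}|.
$$

Equality holds throughout, which proves (i). If $n\ge k$, then $B_{n,k}=S_k$. In that case $\rho$ takes the spanning family $(T_\sigma)_{\sigma\in S_k}$ to a linearly independent family, so it is injective. ∎

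**Remark 5.2.** The theorem also holds for the subalgebra $U=U_{r,s}(\mathfrak{sl}_n)$ generated by the $e_i$, $f_i$, $\omega_i^{\pm1}$, and $(\omega_i')^{\pm1}$. On the $\lambda$-weight space of $V^{\otimes k}$, the element $\omega_i^{-1}\omega_i'$ acts by $q^{\lambda_i-\lambda_{i+1}}$. These scalars determine $\lambda$, since $\sum\lambda_i=k$. Every $U$-endomorphism of $V^{\otimes k}$ thus preserves weights, and so is a $\widetilde U$-endomorphism.
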